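\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sumij}{\sum_{i,j=1}^d}
\allowdisplaybreaks

\title[Lipschitz stability by a boundary layer weight]
{A short proof of Lipschitz stability for the mean field game equations
by a boundary layer weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider linearized mean field game equations with space and time dependent
coefficients and non-homogeneous Robin boundary conditions. Imanuvilov, Liu and
Yamamoto proved that data on an arbitrary subboundary determine the state with
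Lipschitz stability, and that data at one intermediate time then determine the
spatial factors of the sources. We give a short proof of both theorems.
A boundary layer term is added to the Carleman weight so that its gradient
vanishes on the unobserved boundary. Conjugation then preserves the Robin
condition there, and no cancellation of boundary integrals between two weights
is needed.
\end{abstract}
\maketitle

\section{Introduction}

In the mean field games of Lasry and Lions \cite{LL}, a backward equation for
a value function $u$ is coupled with a forward equation for a density $v$.
Let $\Om\subset\R^d$ be a bounded domain with smooth boundary and outward unit
normal $\nu$, and put $Q=\Om\times(0,T)$, $\Sigma=\pa\Om\times(0,T)$.
A model system is
\begin{equation}\label{mfg}
\begin{cases}
\pa_tu+a\Delta u-\frac12\kappa|\nabla u|^2+c_0v=F&\text{in }Q,\\
\pa_tv-\Delta(av)-\dv(\kappa v\nabla u)=G&\text{in }Q,\\
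\pa_\nu u=\pa_\nu(av)=0&\text{on }\Sigma.
\end{cases}
\end{equation}
Two inverse problems concern us.

\noindent{\bf (i) Determination of state.} Recover $u,v$ from their values on
a part of $\Sigma$.

\noindent{\bf (ii) Inverse source problem.} Recover the spatial factors of
$F,G$ when $u,v$ are also known at one time.

Carleman estimates were applied to mean field games by Klibanov and Averboukh
\cite{KA}. Klibanov, Li and Liu \cite{KLL} obtained H\"older stability for (i)
from Cauchy data on all of $\Sigma$. Imanuvilov, Liu and Yamamoto \cite{ILY}
proved Lipschitz stability for both problems with an arbitrary subboundary;
see also \cite[Chapter 6]{LLZ}. The purpose of this article is to give a
simpler proof of their two theorems.

The linearized system is
\begin{equation}\label{sys}
\pa_tu+Au=c_0v+F,\qquad \pa_tv-Bv=A_0u+G\qquad\text{in }Q,
\end{equation}
\begin{equation}\label{bc}
\pa_{\nu_A}u-pu=g,\qquad \pa_{\nu_B}v-qv=h\qquad\text{on }\Sigma.
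\end{equation}
Here
\[
A=\sumij a_{ij}\pa_i\pa_j+\sum_{j=1}^da_j\pa_j+a_0,\qquad
\pa_{\nu_A}u=\sumij a_{ij}(\pa_ju)\nu_i,
\]
$B$ and $\pa_{\nu_B}$ are formed in the same way from $b_{ij},b_j,b_0$, and
$A_0$ is any differential operator in $x$ of order at most two.
All coefficients depend on $(x,t)$, and all functions are real valued.
We assume throughout:

\smallskip
\noindent{\bf (H1)} The matrices $(a_{ij})$, $(b_{ij})$ are symmetric,
uniformly positive definite and of class $C^1(\overline Q)$. The other
coefficients of $A,B$, those of $A_0$, and $c_0$ are in $L^\infty(Q)$.
Moreover $p,q\in C^1(\overline\Sigma)$.
\smallskip

Fix a non-empty relatively open set $\Gamma\subset\pa\Om$. We write
$\Sigma_1=\Gamma\times(0,T)$, $\Sigma_0=\Sigma\setminus\Sigma_1$ and
$H^{2,1}(Q)=L^2(0,T;H^2(\Om))\cap H^1(0,T;L^2(\Om))$.
For an interval $I\subset(0,T)$ let
\[
\|g\|_{*,I}=\|g\|_{L^2(I;H^{1/2}(\pa\Om))}
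+\|\pa_tg\|_{L^2((\pa\Om\setminus\Gamma)\times I)},\qquad
\|g\|_*=\|g\|_{*,(0,T)}.
\]
In every estimate the norms of the data are assumed to be finite.

\begin{thm}[{\cite[Theorem 1.1]{ILY}}]\label{t1}
For each $\ep>0$ there is $C_\ep>0$ such that all $u,v\in H^{2,1}(Q)$ solving
\eqref{sys}, \eqref{bc} satisfy
\begin{align*}
&\|u\|_{H^{2,1}(\Om\times(\ep,T-\ep))}+\|v\|_{H^{2,1}(\Om\times(\ep,T-\ep))}\\
&\quad\le C_\ep\big(\|F\|_{L^2(Q)}+\|G\|_{L^2(Q)}+\|u\|_{H^1(\Sigma_1)}
+\|v\|_{H^1(\Sigma_1)}+\|g\|_*+\|h\|_*\big).
\end{align*}
\end{thm}

For problem (ii), let $I\subset(0,T)$ be an open interval, $t_0\in I$, and
\[
F=q_1(x,t)f_1(x),\qquad G=q_2(x,t)f_2(x),\qquad f_1,f_2\in L^2(\Om).
\]

\noindent{\bf (H2)} The time derivative of each coefficient in (H1) has the
same regularity as that coefficient. Moreover
$q_1,q_2\in W^{1,\infty}(0,T;L^\infty(\Om))$, and $|q_1(\cdot,t_0)|$,
$|q_2(\cdot,t_0)|$ are bounded below by a positive constant.

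\begin{thm}[{\cite[Theorem 1.2]{ILY}}]\label{t2}
Assume also {\rm(H2)}. There is $C>0$ such that all solutions of \eqref{sys},
\eqref{bc} with $u,v,\pa_tu,\pa_tv\in H^{2,1}(Q)$ satisfy
$\|f_1\|_{L^2(\Om)}+\|f_2\|_{L^2(\Om)}\le C\mathcal D$, where
\begin{align*}
\mathcal D={}&\|u(\cdot,t_0)\|_{H^2(\Om)}+\|v(\cdot,t_0)\|_{H^2(\Om)}\\
&+\sum_{j=0}^1\big(\|\pa_t^ju\|_{H^1(\Gamma\times I)}
+\|\pa_t^jv\|_{H^1(\Gamma\times I)}+\|\pa_t^jg\|_{*,I}+\|\pa_t^jh\|_{*,I}\big).
\end{align*}
\end{thm}

In \cite{ILY} the last condition of (H2) is written as $|q_j(\cdot,t_0)|>0$ on
$\overline\Om$, and it is used there in the uniform sense stated here.
This reading is necessary. Indeed, if $q_1=q_1(x)$, the stationary Neumann
solutions of $\Delta u-u=q_1f_1$, with $v=0$, turn the conclusion into
$\|f_1\|_{L^2}\le C\|q_1f_1\|_{L^2}$.

The main work in \cite{ILY} is a Carleman estimate for one parabolic equation
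with Robin data. The usual weight has a non-zero normal derivative on
$\Sigma_0$, which produces an integral of the tangential gradient with the
wrong sign. To remove it, one localizes, repeats the computation for a
reflected weight, and checks that the leading boundary integrals cancel.
The use of two weights goes back to \cite{CIK,FI}; see \cite{BP,FGGP} for
other treatments of Neumann conditions.

Our key is the single weight
\begin{equation}\label{alpha}
\alpha=\rho^2(e^{\la\eta}-K)+\la\rho\,e^{-\rho\eta},\qquad
\rho=\frac{s}{t(T-t)},
\end{equation}
where $\eta=\eta(x)\ge0$ vanishes on $\pa\Om\setminus\Gamma$. The first term
is the weight of Fursikov and Imanuvilov \cite{FI}, with large parameter
$\rho^2$. The second term makes $\nabla\alpha=0$ on $\Sigma_0$, whatever the
coefficients are. This has two consequences.
\begin{itemize}
\item On $\Sigma_0$ the troublesome integrals are absent, and $e^\alpha u$
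satisfies a Robin condition with the same $p$ as $u$. The degeneracy of
$\nabla\alpha$ costs only one more integration by parts, the one that proves
Heisenberg's inequality.
\item All powers in the estimate are powers of $\rho(t)$. They commute with
$A$, $B$ and the boundary operators, so one computation gives all the shifted
estimates that the system requires.
\end{itemize}

It is known that boundary terms of Neumann type disappear for weights with
zero normal derivative, such as radial weights at a flat boundary \cite{KRS}.
Corrections that adjust the normal derivative of a weight occur in the
Calder\'on problem \cite[Section 4]{KS}. We have not met the weight
\eqref{alpha} elsewhere. The splitting of the conjugated operator is that of
\cite{FI}, and the treatment of the coupling follows \cite{ILY}.
Theorem \ref{t2} is deduced by the method of Bukhgeim and Klibanov \cite{BK}
in the form given by Imanuvilov and Yamamoto \cite{IY}. No Carleman estimate
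is quoted. We use only the existence of $\eta$, the trace theorem and the
elliptic $H^2$ estimate.

Section \ref{s2} states the scalar estimate and proves Theorem \ref{t1}.
Section \ref{s3} proves Theorem \ref{t2}, and Section \ref{s4} returns to
\eqref{mfg}. The scalar estimate is proved in Section \ref{s5}.

\section{Carleman estimate for the system and proof of Theorem \ref{t1}}
\label{s2}

We fix $\eta\in C^2(\overline\Om)$ with
\[
\eta\ge0\ \text{ and }\ \nabla\eta\ne0\ \text{ on }\overline\Om,\qquad
\eta=0\ \text{ on }\pa\Om\setminus\Gamma.
\]
To obtain it, push a small piece of $\Gamma$ outwards to form a smooth domain
$\Om'\supset\Om$, and take a ball $\omega\Subset\Om'\setminus\overline\Om$.
By \cite[Lemma 1.1]{FI}, some $\eta\in C^2(\overline{\Om'})$ is positive in
$\Om'$, vanishes on $\pa\Om'$ and has no critical point outside $\omega$.

For $\la\ge1$ define $\alpha,\rho$ by \eqref{alpha} with
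$K=1+\max_{\overline\Om}e^{\la\eta}$. Since $\rho\ge4s/T^2$, we may always take
$s$ so large that $\rho\ge\la+1$. Constants $C$ may depend on $\la$ and on the
index $k$ below, but not on $s$. Constants $C(s)$ may also depend on $s$.
Differentiation gives
\begin{equation}\label{der}
|\rho'|\le\frac{T\rho^2}{s},\qquad|\pa_t\alpha|\le\frac{C\rho^3}{s},\qquad
|\nabla\alpha|\le C\rho^2,\qquad|\nabla^2\alpha|\le C\rho^3 .
\end{equation}
As $\alpha\le-\rho^2+\la\rho$, each function $\rho^ke^\alpha$ is bounded and
tends to $0$ uniformly as $t\to0,T$. The same holds for its derivatives
$\pa_t$, $\nabla$, $\nabla^2$.

For $k\in\R$ put $\|f\|_k=\|\rho^ke^\alpha f\|_{L^2(Q)}$ and
\begin{align*}
[u]_k&=\|\pa_tu\|_{k-1}+\|\nabla^2u\|_{k-1}+\|\nabla u\|_{k+1}+\|u\|_{k+3},\\
\langle g\rangle_k&=\|\rho^{k-1}e^\alpha g\|_{L^2(0,T;H^{1/2}(\pa\Om))}
+\|\rho^{k+1}e^\alpha g\|_{L^2(\Sigma)}
+\|\rho^{k-2}e^\alpha\pa_tg\|_{L^2(\Sigma_0)},\\
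D(u)&=\big\||u|+|\nabla u|+|\pa_tu|\big\|_{L^2(\Sigma_1)}.
\end{align*}
Lowering $k$ by one gains a factor $C/s$ in each of the weighted norms.
If $\pa_{\nu_A}u-pu=g$, then
\begin{equation}\label{data}
\langle g\rangle_k\le C(s)\|g\|_*,\qquad
D(u)\le C\big(\|u\|_{H^1(\Sigma_1)}+\|g\|_{L^2(\Sigma_1)}\big).
\end{equation}
The second inequality holds because the boundary condition expresses
$\pa_\nu u$ through $u$, its tangential gradient and $g$. The trace theorem
\cite[Section 1.5.1]{G} gives, for $W\in H^1(\Om)$ and $\rho\ge1$,
\begin{equation}\label{trace}
\|W\|_{H^{1/2}(\pa\Om)}+\rho\|W\|_{L^2(\pa\Om)}
\le C\big(\|\nabla W\|_{L^2(\Om)}+\rho^2\|W\|_{L^2(\Om)}\big).
\end{equation}

\begin{lem}\label{key}
Let $\la$ be sufficiently large and $k\in\R$. There are $s_0,C>0$ such that
\[
[u]_k\le C\big(\|\pa_tu+Au\|_k+\langle g\rangle_k\big)+C(s)D(u)
\]
for all $s\ge s_0$ and all $u\in H^{2,1}(Q)$ for which $D(u)$ and $\|g\|_*$
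are finite, where $g=\pa_{\nu_A}u-pu$. The same is true for $\pa_t-B$ and
$\pa_{\nu_B}-q$.
\end{lem}

The proof is given in Section \ref{s5}. In Sections \ref{s2}--\ref{s4}, $\la$
is fixed so that the lemma holds for both operators.

\begin{thm}\label{t3}
Let $k\in\R$. For all large $s$, the solutions $u,v\in H^{2,1}(Q)$ of
\eqref{sys}, \eqref{bc} satisfy
\[
[u]_{k+1}+[v]_k\le C\big(\|F\|_{k+1}+\|G\|_k+\langle g\rangle_{k+1}
+\langle h\rangle_k\big)+C(s)\big(D(u)+D(v)\big).
\]
\end{thm}

\begin{proof}
Apply Lemma \ref{key} to $u$ with index $k+1$ and to $v$ with index $k$.
The coupling terms obey
\[
\|c_0v\|_{k+1}\le Cs^{-2}[v]_k,\qquad\|A_0u\|_k\le C[u]_{k+1}.
\]
Insert the estimate for $u$ into that for $v$, and absorb $Cs^{-2}[v]_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Take $k=0$ and one large $s$ in Theorem \ref{t3}, and use \eqref{data}.
The weights $\rho^je^\alpha$ are bounded above in $Q$, and they have positive
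lower bounds in $\Om\times(\ep,T-\ep)$.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s3}

After restricting to a subinterval of $I$ centered at $t_0$ and translating
time, we may assume $I=(0,T)$ and $t_0=T/2$.

\smallskip
\noindent{\bf First Step: the differentiated system.}
Theorem \ref{t3} with $k=0$ and \eqref{data} give
\begin{equation}\label{uv}
[u]_1+[v]_0\le C\big(\|f_1\|_1+\|f_2\|_0\big)+C(s)\mathcal D.
\end{equation}
Let a prime on an operator denote the time derivative of its coefficients.
The pair $y=\pa_tu$, $z=\pa_tv$ solves \eqref{sys} with the sources
\[
F_1=(\pa_tq_1)f_1+(\pa_tc_0)v-A'u,\qquad G_1=(\pa_tq_2)f_2+A_0'u+B'v.
\]
It solves \eqref{bc} with the data $\pa_tg+g_1$ and $\pa_th+h_1$, where
\[
g_1=(\pa_tp)u-\sumij(\pa_ta_{ij})(\pa_ju)\nu_i
\]
and $h_1$ is formed likewise from $q,b_{ij},v$. By (H2),
\[
\|F_1\|_0+\|G_1\|_{-1}\le C\big(\|f_1\|_1+\|f_2\|_0+[u]_1+[v]_0\big).
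\]

To estimate $g_1$, extend its coefficients to $C^1(\overline Q)$.
By \eqref{der} and \eqref{trace}, any $f\in L^2(0,T;H^1(\Om))$ satisfies
\[
\|\rho^ke^\alpha f\|_{L^2(0,T;H^{1/2}(\pa\Om))}
+\|\rho^{k+1}e^\alpha f\|_{L^2(\Sigma)}\le C\big(\|\nabla f\|_k+\|f\|_{k+2}\big).
\]
With $f=g_1$, this bounds the first two terms of $\langle g_1\rangle_k$ by
$C[u]_{k+1}$. For the third term, note that
$|\pa_tg_1|\le C(|y|+|\nabla y|+|u|+|\nabla u|)$ on $\Sigma$. The same
inequality with index $k-3$ then gives the bound $C([y]_{k-2}+[u]_{k-2})$.
The argument applies equally to $h_1$, so
\[
\langle g_1\rangle_0+\langle h_1\rangle_{-1}
\le C\big([u]_1+[v]_0\big)+Cs^{-2}\big([y]_0+[z]_{-1}\big).
\]
Also $D(y)+D(z)\le C\mathcal D$ by \eqref{data}, since
$\|g_1\|_{L^2(\Sigma_1)}\le CD(u)$ and $\|h_1\|_{L^2(\Sigma_1)}\le CD(v)$.
Apply Theorem \ref{t3} with $k=-1$ to $(y,z)$, absorb the terms with $s^{-2}$,
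and use \eqref{uv}. We obtain
\begin{equation}\label{yz}
[y]_0+[z]_{-1}\le C\big(\|f_1\|_1+\|f_2\|_0\big)+C(s)\mathcal D.
\end{equation}

\noindent{\bf Second Step: evaluation at $t_0$.}
Write $|f|_k=\|(\rho^ke^\alpha f)(\cdot,t_0)\|_{L^2(\Om)}$.
The function $W=\rho^{k+1}e^\alpha y$ vanishes at $t=0$, so \eqref{der} yields
\[
|y|_{k+1}^2=2\int_0^{t_0}\!\!\int_\Om W\pa_tW\,dxdt
\le2\|\rho^2W\|_{L^2(Q)}\|\rho^{-2}\pa_tW\|_{L^2(Q)}\le C[y]_k^2.
\]
The same holds for $z$. Every term of \eqref{sys} is continuous in $t$ with
values in $L^2(\Om)$. Set $t=t_0$ there and divide by $q_j(\cdot,t_0)$.
With \eqref{yz} we get
\begin{equation}\label{ff}
|f_1|_1+|f_2|_0\le C\big(|y|_1+|z|_0\big)+C(s)\mathcal D
\le C\big(\|f_1\|_1+\|f_2\|_0\big)+C(s)\mathcal D.
\end{equation}

Finally, regard $\alpha$ as a function of $x$ and $\rho$. For $k=0,1$,
\[
\pa_\rho(\alpha+k\log\rho)\le-2\rho+\la+1\le-1.
\]
Since $\rho(t)\ge\rho(t_0)$, a function $f=f(x)$ therefore satisfies
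\[
\|f\|_k^2\le|f|_k^2\int_0^Te^{-2(\rho(t)-\rho(t_0))}\,dt .
\]
The integral tends to $0$ as $s\to\infty$ by dominated convergence.
For one large $s$, the terms $\|f_1\|_1$ and $\|f_2\|_0$ in \eqref{ff} are thus
absorbed by the left side. This proves Theorem \ref{t2}.\qed

\section{State determination for the nonlinear system}\label{s4}

The nonlinear result \cite[Theorem 4.1]{ILY} follows by the same subtraction as
in that paper. Assume $a,\nabla a\in C^1(\overline Q)$, $a>0$ on $\overline Q$,
$c_0\in L^\infty(Q)$ and $\kappa\in L^\infty(0,T;W^{1,\infty}(\Om))$.

\begin{thm}
For $j=1,2$, let $u_j,v_j\in H^{2,1}(Q)$ solve \eqref{mfg} with sources
$F_j,G_j$, and let
$\|u_j\|_{L^\infty(0,T;W^{2,\infty}(\Om))}
+\|v_j\|_{L^\infty(0,T;W^{1,\infty}(\Om))}\le M_1$.
Then $u=u_1-u_2$, $v=v_1-v_2$ satisfy the estimate of Theorem \ref{t1} with
$F=F_1-F_2$, $G=G_1-G_2$, $g=h=0$ and a constant depending also on $M_1$.
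\end{thm}

\begin{proof}
The differences solve \eqref{sys}, \eqref{bc} with $-c_0$ in place of $c_0$,
$p=0$, $q=-\pa_\nu a$ and
\begin{gather*}
Au=a\Delta u-\tfrac12\kappa\nabla(u_1+u_2)\cdot\nabla u,\\
Bv=\Delta(av)+\dv(\kappa v\nabla u_1),\qquad A_0u=\dv(\kappa v_2\nabla u).
\end{gather*}
The coefficients involving $u_j,v_j$ enter $C_\ep$ only through their
$L^\infty$ norms.
\end{proof}

\section{Proof of Lemma \ref{key}}\label{s5}

The weight is invariant under $t\mapsto T-t$, so it suffices to treat
$\pa_t+A$. In this section $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(Q)$,
and $C_0$ denotes constants independent of both $s$ and $\la$. Put
\[
\ba=(a_{ij}),\quad|\xi|_\ba^2=\ba\xi\cdot\xi,\quad Lw=\dv(\ba\nabla w),\quad
Y=\ba\nabla\eta,\quad\theta=Y\cdot\nabla\eta.
\]
Then $Y,\theta\in C^1(\overline Q)$ and $\theta\ge1/C_0$.

\smallskip
\noindent{\bf First Step: conjugation.}
We have $\nabla\alpha=\beta\nabla\eta$ and $\nabla\beta=\gamma\nabla\eta$, where
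\[
\beta=\la\rho^2(e^{\la\eta}-e^{-\rho\eta}),\qquad
\gamma=\la\rho^2(\la e^{\la\eta}+\rho e^{-\rho\eta}).
\]
These formulas show that $\beta=0$ on $\Sigma_0$ and that
\begin{equation}\label{bg}
\begin{gathered}
0\le\la\beta\le\gamma,\qquad\beta\le C\rho^2,\qquad|\pa_t\beta|\le C\rho^3,\\
\rho^2\le\gamma\le C\rho^3,\qquad|\nabla\gamma|\le C\rho\gamma.
\end{gathered}
\end{equation}
Moreover $\gamma\ge\rho^3/e$ where $\rho\eta\le1$, and $\beta\ge\rho^2/2$ where
$\rho\eta\ge1$. Hence
\begin{equation}\label{low}
\beta^2+\gamma\ge\rho^3/4,\qquad\gamma(\beta^2+\gamma)\ge\rho^6/8
\qquad\text{in }Q.
\end{equation}

Let $w=\rho^ke^\alpha u$ and $\tilde g=\rho^ke^\alpha g$. Every $\rho^jw$ lies
in $H^{2,1}(Q)$ and vanishes at $t=0,T$. The boundary condition becomes
\begin{equation}\label{bcw}
\pa_{\nu_A}w=(p+\beta Y\cdot\nu)w+\tilde g\ \text{ on }\Sigma,\qquad
\text{so}\qquad\pa_{\nu_A}w=pw+\tilde g\ \text{ on }\Sigma_0.
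\end{equation}
Set $m=\gamma\theta$, $V=\beta^2\theta$ and
\[
J=\int_Qm\big(|\nabla w|_\ba^2+Vw^2\big),\qquad M=\int_Qm^2w^2,\qquad E=J+M.
\]
Thus $E$ is comparable to $\int_Q\gamma(|\nabla w|^2+(\beta^2+\gamma)w^2)$.
By \eqref{bg}, \eqref{low} and \eqref{trace},
\begin{equation}\label{E1}
\|\rho\nabla w\|^2+\|\rho^3w\|^2+\|\rho^2w\|_{L^2(\Sigma)}^2\le CE.
\end{equation}
Since $\rho|w|(|\nabla w|+\beta|w|)\le
\rho^{-1/2}(\rho^3w^2+|\nabla w|^2+\beta^2w^2)$, we also have
\begin{equation}\label{E2}
\int_Q(m+|\nabla m|)\,|w|\,(|\nabla w|+\beta|w|)\le Cs^{-1/2}E.
\end{equation}

Define
\[
Sw=Lw+Vw,\qquad Nw=\pa_tw-2\beta Y\cdot\nabla w-2mw.
\]
Using $\dv(\beta Y)=m+\beta\dv Y$, we compute
\[
\rho^ke^\alpha(\pa_tu+Lu)=Sw+Nw+mw-(\beta\dv Y+\pa_t\alpha+k\rho'/\rho)w.
\]
The last term and $\rho^ke^\alpha(A-L)u$ are bounded by
$C(|\nabla w|+s^{-1}\rho^3|w|)$. From \eqref{E1} and
$(x+y)^2\le\frac32x^2+3y^2$ we obtain
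\begin{equation}\label{upper}
\|Sw+Nw\|^2\le\tfrac32M+C\|\pa_tu+Au\|_k^2+Cs^{-2}E.
\end{equation}

\noindent{\bf Second Step: the product $(Sw,Nw)$.}
We write $X\simeq X'$ if $|X-X'|$ is bounded by an expression of the form
\[
\mathcal R=C_0\la^{-1}J+Cs^{-1/2}E+C\langle g\rangle_kE^{1/2}+C(s)D(u)^2.
\]
By \eqref{bg} and \eqref{E1},
\begin{equation}\label{small}
\int_Q\beta\big(|\nabla w|^2+\beta^2w^2\big)\le C_0\la^{-1}J,\qquad
\int_Q\big(|\nabla w|^2+\rho^5w^2\big)\le Cs^{-1}E.
\end{equation}
All integrals over $\Sigma_1$ below are bounded by $C(s)D(u)^2$. Since
$\beta=0$ on $\Sigma_0$, \emph{every boundary integral containing the factor
$\beta$ is $\simeq0$}.

Green's formula, the product rule and the divergence theorem give in turn
\begin{equation}\label{p1}
\begin{split}
(Lw,-2\beta Y\cdot\nabla w)
&\simeq2\int_Q\ba\nabla w\cdot\nabla(\beta Y\cdot\nabla w)\\
&\simeq\int_Q\big(2\gamma(Y\cdot\nabla w)^2
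+\beta Y\cdot\nabla|\nabla w|_\ba^2\big)\\
&\simeq\int_Q\big(2\gamma(Y\cdot\nabla w)^2-m|\nabla w|_\ba^2\big).
\end{split}
\end{equation}
In the omitted interior terms a derivative falls on $\ba$ or $Y$, so they are
bounded by $C_0\beta|\nabla w|^2$. Next,
$\dv(\beta VY)=3mV+\beta^3\dv(\theta Y)$ and $|\pa_tV|\le C\rho^5$. Hence
\begin{equation}\label{p2}
(Vw,Nw)\simeq\int_Q\big(-\tfrac12\pa_tV+\dv(\beta VY)-2mV\big)w^2
\simeq\int_QmVw^2.
\end{equation}

It remains to multiply $Lw$ by $\pa_tw-2mw$. By \eqref{bcw},
\begin{equation}\label{time}
(Lw,\pa_tw)=\frac12\int_Q(\pa_t\ba)\nabla w\cdot\nabla w
+\int_{\Sigma_1}(\pa_{\nu_A}w)\pa_tw
-\int_{\Sigma_0}\big(\tfrac12(\pa_tp)w^2+(\pa_t\tilde g)w\big).
\end{equation}
Because $\pa_tw$ need not have a trace on $\Sigma_0$, we justify this by
difference quotients. Outside $(0,T)$, extend $w,\tilde g$ by zero and $\ba,p$
as constants in $t$. Apply Green's formula with
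$\delta_\tau w=(w(t+\tau)-w(t-\tau))/(2\tau)$ in place of $\pa_tw$.
Translation in $t$ and the symmetry of $\ba$ give
\[
\int\ba\nabla w\cdot\delta_\tau\nabla w\,dt
=-\int\frac{\ba(t+\tau)-\ba(t)}{2\tau}\,\nabla w(t)\cdot\nabla w(t+\tau)\,dt.
\]
On $\Sigma_0$ the term $pw\,\delta_\tau w$ is treated in the same way, and
$\int\tilde g\,\delta_\tau w\,dt=-\int(\delta_\tau\tilde g)w\,dt$.
Letting $\tau\to0$ proves \eqref{time}.

Add to \eqref{time} Green's formula for $(Lw,-2mw)$. By \eqref{E2} and
\eqref{small},
\begin{equation}\label{p3}
\begin{split}
(Lw,\pa_tw-2mw)\simeq{}&2\int_Qm|\nabla w|_\ba^2\\
&-\int_{\Sigma_0}\big((\tfrac12\pa_tp+2mp)w^2+(\pa_t\tilde g+2m\tilde g)w\big).
\end{split}
\end{equation}
Here $m\le C\rho^3$, and
$\|\rho^{-2}(\pa_t\tilde g+2m\tilde g)\|_{L^2(\Sigma_0)}\le C\langle g\rangle_k$
by \eqref{der}. So \eqref{E1} bounds the integral over $\Sigma_0$ by
$Cs^{-1}E+C\langle g\rangle_kE^{1/2}$. Summing \eqref{p1}, \eqref{p2} and
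\eqref{p3}, we arrive at
\begin{equation}\label{lower}
(Sw,Nw)\ge J-\mathcal R.
\end{equation}

\noindent{\bf Third Step: control of $M$.}
Integrate over $Q$ the identity
\[
\dv(mw^2\beta Y)=m^2w^2+2m\beta w\,Y\cdot\nabla w
+\beta(m\dv Y+Y\cdot\nabla m)w^2.
\]
The boundary integral contains $\beta$, and the last term is covered by
\eqref{E2}. Since $|Y\cdot\nabla w|^2\le\theta|\nabla w|_\ba^2$, we have
$2\beta|w\,Y\cdot\nabla w|\le|\nabla w|_\ba^2+Vw^2$. Therefore
\begin{equation}\label{heis}
M\le J+\mathcal R.
\end{equation}
Now $2J-\frac32M=\frac14E+\frac74(J-M)$, so \eqref{upper}, \eqref{lower} and
\eqref{heis} yield
\[
\|Sw\|^2+\|Nw\|^2+\tfrac14E\le C\|\pa_tu+Au\|_k^2+\mathcal R.
\]
Take $\la\ge8C_0$, with $C_0$ as in this last $\mathcal R$, and then $s$ large.
By Young's inequality,
\begin{equation}\label{main}
\|Sw\|+\|Nw\|+E^{1/2}\le\mathcal H:=
C\big(\|\pa_tu+Au\|_k+\langle g\rangle_k\big)+C(s)D(u).
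\end{equation}

\noindent{\bf Fourth Step: the highest derivatives.}
The definitions of $S$ and $N$ give
\[
|\pa_tw|+|Lw|\le|Sw|+|Nw|+C(\rho^2|\nabla w|+\rho^4|w|).
\]
Hence $\|\rho^{-1}\pa_tw\|+\|\rho^{-1}Lw\|\le C\mathcal H$ by \eqref{E1} and
\eqref{main}. For each $t$ we use the elliptic estimate
\cite[Section 2.3.3]{G}
\[
\|W\|_{H^2(\Om)}\le C\big(\|LW\|_{L^2(\Om)}
+\|\pa_{\nu_A}W\|_{H^{1/2}(\pa\Om)}+\|W\|_{H^1(\Om)}\big),\quad W\in H^2(\Om).
\]
Its constant is uniform in $t$, because $t\mapsto\ba(\cdot,t)$ is continuous
from $[0,T]$ to $C^1(\overline\Om)$. Extend $p$ and $\nu$ to
$C^1(\overline Q)$. Then \eqref{bcw}, \eqref{bg} and the trace theorem give
\[
\|\pa_{\nu_A}w\|_{H^{1/2}(\pa\Om)}\le\|\tilde g\|_{H^{1/2}(\pa\Om)}
+C\big(\rho^2\|\nabla w\|_{L^2(\Om)}+\rho^3\|w\|_{L^2(\Om)}\big).
\]
Dividing by $\rho$ and taking $L^2$ norms in $t$, we get
$\|\rho^{-1}\nabla^2w\|\le C\mathcal H$.

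Finally, by \eqref{der},
\begin{align*}
\rho^ke^\alpha|\nabla u|&\le|\nabla w|+C\rho^2|w|,\\
\rho^ke^\alpha(|\pa_tu|+|\nabla^2u|)
&\le|\pa_tw|+|\nabla^2w|+C(\rho^2|\nabla w|+\rho^4|w|).
\end{align*}
Together with \eqref{E1} and \eqref{main}, these inequalities give
$[u]_k\le C\mathcal H$, which is the assertion of Lemma \ref{key}.\qed

\end{document}
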